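\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\par\noindent{\LARGE\bf
Short computation of point symmetries of\\[.5ex]
remarkable (1+2)-dimensional Fokker--Planck equation\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{138mm}{\small
We give a short self-contained proof of the theorem of Koval, Bihlo and Popovych
that describes the complete point symmetry pseudogroup of the Kolmogorov equation $u_t+xu_y=u_{xx}$.
The original proof rests on a description, stated there without proof,
of all point transformations within a wide class of ultraparabolic equations.
We do not use this description.
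Splitting one chain-rule identity shows that every point symmetry is fiber-preserving and affine in~$u$,
and leads to determining equations that are both necessary and sufficient.
In suitable variables, these equations reduce to $\rho''=0$ and $\psi''''=0$ for two functions of time,
and the explicit formula for the symmetries is read off from their solutions.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The simplest model of diffusion in phase space is the ultraparabolic Fokker--Planck equation
\begin{gather}\label{eq:FP}
u_t+xu_y=u_{xx},
\end{gather}
which goes back to Kolmogorov~\cite{kolm1934}.
Its Lie symmetries were studied, e.g., in~\cite{kova2014},
and their abundance earned it the name ``remarkable'' in~\cite{kova2023}.
Lie symmetries account only for the transformations that are connected to the identity.
Finding all point symmetries is a nonlinear problem,
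which Koval, Bihlo and Popovych solved in~\cite[Theorem~2]{kova2023}.
Their formula underlies their classification of the Lie reductions of~\eqref{eq:FP}.
The generalized symmetries of this equation were later found in~\cite{popo2024}.

The proof in~\cite{kova2023} has two stages.
The first is a description of all point transformations between equations of the form
\begin{gather}\label{eq:Class}
u_t+Bu_y=A^2u_{xx}+A^1u_x+A^0u+C,\qquad A^2B_x\ne0,
\end{gather}
whose five coefficients are arbitrary functions of $(t,x,y)$.
This is Theorem~1 of~\cite{kova2023}, and its proof is deferred there to another publication.
It is also taken as the starting point in~\cite{kova2024a,kova2024b}.
In the second stage, the resulting nonlinear system is specialized to~\eqref{eq:FP} and integrated.
The integration passes through a polynomial identity of degree five, the Schwarzian equation,
an auxiliary sign parameter and three successive quadratures for the multiplier of~$u$.
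We know of no other proof of the theorem.

Here we replace the first stage with a brief argument for the single equation~\eqref{eq:FP} and shorten the second.
Two choices make this possible.
First, we never express the new derivatives in terms of the old ones.
Instead, we apply the operator of the equation to the relation between an old and a new solution.
The resulting identity contains only one derivative of the old solution and splits by inspection.
Second, we parameterize a symmetry by a scale~$\rho(t)$ and a shift~$\psi(t)$,
for which the conditions to be solved turn out to be linear.
The proof uses neither the class~\eqref{eq:Class} nor the Lie invariance algebra of~\eqref{eq:FP}.

Several ingredients are borrowed.
Splitting with respect to unconstrained derivatives is the standard direct method~\cite{king1998}.
The infinitesimal counterpart of the fact that symmetries of a linear equation are fiber-preserving
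and affine in~$u$ is discussed in~\cite{blum1990}.
For the heat equation, conditions similar to those of Lemma~\ref{lem:DetEqs} below
characterize the caloric morphisms of Leutwiler and Shimomura~\cite{leut1988,shim2000},
which have the form $w\mapsto h\cdot(w\circ Z)$ by definition.
Our determining equations are equivalent to those in~\cite{kova2023},
and we treat them in the same order.
Working with the reciprocal of the multiplier of~$u$ follows~\cite{kova2024a,popo2008}.

The determining equations are derived in Section~\ref{sec:DetEqs} and solved in Section~\ref{sec:Group}.
Section~\ref{sec:Conclusion} comments on the scope of the argument.

\section{Determining equations for point symmetries}\label{sec:DetEqs}

All functions are real and smooth.
As usual for pseudogroups, all statements are local,
and so we may take the domain of a transformation to be an open box.
We put
\[
V:=\p_t+x\p_y,\qquad L:=V-\p_x^2,\qquad \tilde L:=\p_{\tilde t}+\tilde x\p_{\tilde y}-\p_{\tilde x}^2 .
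\]
Let $\Phi\colon(\tilde t,\tilde x,\tilde y,\tilde u)=(T,X,Y,U)$ be a point transformation,
i.e., a diffeomorphism whose components may depend on all of $(t,x,y,u)$.
The indices~$a$ and~$b$ run through $\tilde t$, $\tilde x$, $\tilde y$ and are summed when repeated,
and $Z^a$ denotes the corresponding component $T$, $X$ or~$Y$.

Fix a point~$P$ in the domain of~$\Phi$
and a function $w(\tilde t,\tilde x,\tilde y)$ whose graph passes through~$\Phi(P)$.
The preimage of this graph is the hypersurface
\begin{gather}\label{eq:Graph}
U=w(T,X,Y).
\end{gather}
Near~$P$, it is the graph of a smooth function $u(t,x,y)$ exactly when
\begin{gather}\label{eq:Transversal}
U_u-w_aZ^a_u\ne0\quad\text{at }P,
\end{gather}
and we then say that $u$ and~$w$ \emph{correspond} to each other.
Since the Jacobian of~$\Phi$ is nonzero,
the condition~\eqref{eq:Transversal} admits a nonempty open set of values for the first derivatives of~$w$.
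It does not restrict the second derivatives.
The first derivatives of~$u$ at~$P$ are determined by those of~$w$.
They also fill a nonempty open set, as one sees by exchanging $\Phi$ and~$\Phi^{-1}$.

The transformation~$\Phi$ is a \emph{point symmetry} of~\eqref{eq:FP} if,
for every~$P$ and every corresponding pair,
$Lu=0$ at~$P$ is equivalent to $\tilde Lw=0$ at~$\Phi(P)$.%
\footnote{%
This is the usual invariance of the equation under the second prolongation of~$\Phi$.
It is equivalent to requiring that $\Phi$ map local solutions to local solutions.
Indeed, by the Cauchy--Kovalevskaya theorem for $u_{xx}=u_t+xu_y$,
every second-order jet satisfying the equation is the jet of a solution,
so this requirement gives $Lu=0\Rightarrow\tilde Lw=0$ pointwise.
For fixed first derivatives, the second derivatives of~$u$ and~$w$ are related by an invertible affine map,
and each of the two equations defines a hyperplane. Hence the reverse implication holds too.}

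\begin{lemma}\label{lem:DetEqs}
A point transformation is a symmetry of the equation~\eqref{eq:FP} if and only if it has the form
\begin{gather}\label{eq:Form}
T=T(t,y),\quad X=X(t,x,y),\quad Y=Y(t,y),\quad U=\frac{u+f(t,x,y)}{h(t,x,y)}
\end{gather}
with $hX_x\ne0$, where
\begin{gather}
VT=X_x^2,\qquad VY=XX_x^2,\label{eq:DetA}\\
h\,LX=2h_xX_x,\qquad Lh=0,\qquad Lf=0.\label{eq:DetB}
\end{gather}
\end{lemma}

\begin{proof}
Let $\D_t$, $\D_x$ and $\D_y$ be the total derivatives. For any function $F(t,x,y,u)$,
\[
(\D_t+x\D_y-\D_x^2)F=F_u\,Lu+\Lambda F,\qquad \Lambda F:=LF-2F_{xu}u_x-F_{uu}u_x^2,
\]
where $LF$ is computed with $u$ held fixed.
Suppose that $\Phi$ is a symmetry, and take a corresponding pair with $\tilde Lw=0$ at~$\Phi(P)$.
Then $Lu=0$ at~$P$, and applying $\D_t+x\D_y-\D_x^2$ to~\eqref{eq:Graph} gives, at this point,
\begin{gather}\label{eq:Key}
\Lambda U=w_a\Lambda Z^a-w_{ab}(\D_xZ^a)(\D_xZ^b).
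\end{gather}
The only derivative of the function~$u$ in~\eqref{eq:Key} is~$u_x$.

We can vary $w_{\tilde t\tilde t}$ and $w_{\tilde y\tilde y}$ without changing $\tilde Lw$ or~$u_x$.
Their coefficients in~\eqref{eq:Key} therefore vanish, i.e., $T_x+T_uu_x=Y_x+Y_uu_x=0$.
Since $u_x$ fills an open set and $P$ is arbitrary, $T$ and~$Y$ depend only on~$(t,y)$.

After the substitution $w_{\tilde x\tilde x}=w_{\tilde t}+Xw_{\tilde y}$, the identity~\eqref{eq:Key} now reads
\[
\Lambda U-w_{\tilde x}\Lambda X
=w_{\tilde t}\big(VT-(\D_xX)^2\big)+w_{\tilde y}\big(VY-X(\D_xX)^2\big).
\]
Applying $\D_x$ to~\eqref{eq:Graph} gives $(U_u-w_{\tilde x}X_u)u_x=w_{\tilde x}X_x-U_x$.
In view of~\eqref{eq:Transversal}, $u_x$ is thus determined by~$w_{\tilde x}$ alone,
and we can vary $w_{\tilde t}$ and~$w_{\tilde y}$ while keeping $w_{\tilde x}$ and $u_x$ fixed. Hence
\[
VT=(X_x+X_uu_x)^2,\qquad VY=X(X_x+X_uu_x)^2,\qquad \Lambda U=w_{\tilde x}\Lambda X.
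\]
As $VT$ does not involve~$u_x$, we get $X_u=0$ and the equations~\eqref{eq:DetA}.
The nonvanishing of the Jacobian then implies $X_xU_u\ne0$.
In the third equation, the right-hand side equals $(U_x+U_uu_x)(LX)/X_x$ and is affine in~$u_x$,
so $U_{uu}=0$. This proves~\eqref{eq:Form}.

Finally, consider any transformation satisfying~\eqref{eq:Form} and~\eqref{eq:DetA}, and any function~$w$.
The relation~\eqref{eq:Graph} becomes $u=h\,w(T,X,Y)-f$, and so
\[
Lu=hX_x^2\,\tilde Lw+(h\,LX-2h_xX_x)\,w_{\tilde x}+(Lh)\,w-Lf.
\]
At a given point $(t,x,y)$, the values of $w$, $w_{\tilde x}$ and $\tilde Lw$ can be chosen independently.
Therefore, the transformation is a symmetry if and only if~\eqref{eq:DetB} holds.
\end{proof}

\section{Complete point symmetry pseudogroup}\label{sec:Group}

We can now prove Theorem~2 of~\cite{kova2023}.

\begin{theorem}\label{thm:Main}
The point symmetries of the equation~\eqref{eq:FP} are precisely the transformations
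\begin{gather}\label{eq:Group}
\begin{split}
&\tilde t=\frac{\alpha t+\beta}{\gamma t+\delta},\qquad
\tilde x=\frac{\hat x}{\gamma t+\delta}-\frac{3\gamma\hat y}{(\gamma t+\delta)^2},\qquad
\tilde y=\frac{\hat y}{(\gamma t+\delta)^3},\\[1ex]
&\tilde u=\sigma(\gamma t+\delta)^2
\exp\left(\frac{\gamma\hat x^2}{\gamma t+\delta}
-\frac{3\gamma^2\hat x\hat y}{(\gamma t+\delta)^2}
+\frac{3\gamma^3\hat y^2}{(\gamma t+\delta)^3}\right)\\
&\hphantom{\tilde u={}}\times
\exp\big(3\lambda_3(y-tx)-\lambda_2x-(3\lambda_3^2t^3+3\lambda_3\lambda_2t^2+\lambda_2^2t)\big)
\big(u+f(t,x,y)\big).
\end{split}
\end{gather}
Here $\hat x=x+3\lambda_3t^2+2\lambda_2t+\lambda_1$ and
$\hat y=y+\lambda_3t^3+\lambda_2t^2+\lambda_1t+\lambda_0$,
the real constants $\alpha,\beta,\gamma,\delta,\lambda_0,\dots,\lambda_3,\sigma$
are subject only to $\alpha\delta-\beta\gamma=1$ and $\sigma\ne0$,
and $f$ is any solution of~\eqref{eq:FP}.
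\end{theorem}

\begin{proof}
By Lemma~\ref{lem:DetEqs}, it suffices to find the general solution
of the system \eqref{eq:DetA}, \eqref{eq:DetB}.
The function~$f$ enters only the equation $Lf=0$.

\medskip\noindent{\bf The independent variables.}
Differentiating $VT=X_x^2$ and $VY=X\,VT$ with respect to~$x$ gives
\[
T_y=2X_xX_{xx},\qquad Y_y=X_x^3+XT_y.
\]
Differentiating the last equation once more, we get $0=3X_x^2X_{xx}+X_xT_y=5X_x^2X_{xx}$.
Hence $X_{xx}=T_y=0$.
Since $X_x^2=T_t$ depends on~$t$ only, we can write $X_x=1/\rho(t)$, and then $Y_y=\rho^{-3}$.
Thus $Y=(y+\psi(t))/\rho^3$ for some function~$\psi$, and $X=\rho^2\,VY$. Put
\[
r:=\rho'/\rho,\qquad \hat y:=y+\psi,\qquad \hat x:=x+\psi',
\qquad\text{so that}\qquad V\hat y=\hat x,\quad V\hat x=\psi''.
\]
We have obtained
\begin{gather}\label{eq:Base}
T'=\frac1{\rho^2},\qquad X=\frac{\hat x-3r\hat y}{\rho},\qquad Y=\frac{\hat y}{\rho^3}.
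\end{gather}
Conversely, \eqref{eq:Base} implies~\eqref{eq:DetA} for all functions $\rho\ne0$ and~$\psi$ of~$t$.

\medskip\noindent{\bf The scale $\rho$.}
Write $1/h=\pm{\rm e}^\varphi$.
Since $LX=VX$, the first two equations in~\eqref{eq:DetB} become
\begin{gather}
\varphi_x=-\tfrac12\rho\,VX=2r\hat x+\tfrac32(r'-r^2)\hat y-\tfrac12\psi'',\label{eq:PhiX}\\
V\varphi+\varphi_x^2-\varphi_{xx}=0.\label{eq:PhiV}
\end{gather}
By~\eqref{eq:PhiX}, $\varphi_{xx}=2r$ depends on~$t$ only.
Differentiating~\eqref{eq:PhiV} twice with respect to~$x$, we therefore get
\[
0=\varphi_{txx}+2\varphi_{xy}+2\varphi_{xx}^2=2r'+3(r'-r^2)+8r^2=5(r'+r^2)=5\rho''/\rho.
\]
Hence $\rho=\gamma t+\delta$.
Then $(\rho T)''=2\rho'T'+\rho T''=0$ by~\eqref{eq:Base}, so $T=(\alpha t+\beta)/\rho$,
and the equation $T'=\rho^{-2}$ means that $\alpha\delta-\beta\gamma=1$.

\medskip\noindent{\bf The shift $\psi$ and the multiplier.}
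Now $r=\gamma/\rho$ and $r'=-r^2$. The function
\[
q:=2\ln|\rho|+r\hat x^2-3r^2\hat x\hat y+3r^3\hat y^2
\]
satisfies $q_x=2r\hat x-3r^2\hat y$, $q_{xx}=2r$ and
\[
Vq=2r+\psi''q_x-4r^2\hat x^2+12r^3\hat x\hat y-9r^4\hat y^2=q_{xx}+\psi''q_x-q_x^2.
\]
The equation~\eqref{eq:PhiX} says that $\varphi=q-\frac12\psi''x+\kappa(t,y)$ for some function~$\kappa$.
On substituting this into~\eqref{eq:PhiV}, all terms with~$q$ cancel, and what remains is
\[
\big(\kappa_y-\tfrac12\psi'''\big)x+\kappa_t+\tfrac14(\psi'')^2=0.
\]
Thus $\kappa_y=\frac12\psi'''$ and $\kappa_t=-\frac14(\psi'')^2$.
These equations are compatible if and only if $\psi''''=0$, in which case
\[
\psi=\lambda_3t^3+\lambda_2t^2+\lambda_1t+\lambda_0,\qquad
\kappa=3\lambda_3y-(3\lambda_3^2t^3+3\lambda_3\lambda_2t^2+\lambda_2^2t)+c
\]
with a constant~$c$.
For $\sigma:=\pm{\rm e}^c$, the formulas~\eqref{eq:Base} and $U=\pm{\rm e}^\varphi(u+f)$ are exactly~\eqref{eq:Group}.

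Conversely, for all admitted values of the constants,
the functions just found satisfy \eqref{eq:Base}, \eqref{eq:PhiX} and~\eqref{eq:PhiV},
and hence \eqref{eq:DetA} and~\eqref{eq:DetB}.
The Jacobian of~\eqref{eq:Group} is $\pm\rho^{-6}{\rm e}^\varphi\ne0$.
By Lemma~\ref{lem:DetEqs}, every transformation~\eqref{eq:Group} is a symmetry.
\end{proof}

The constants in~\eqref{eq:Group} are recovered from the germ of a symmetry at any point through
$\rho=1/X_x$, $\alpha t+\beta=\rho T$, $\psi=\rho^3Y-y$ and~$U_u$.
They are therefore the same throughout any connected domain.

\section{Conclusion}\label{sec:Conclusion}

The description of the point symmetries of~\eqref{eq:FP}, the discrete ones included,
follows from the identity~\eqref{eq:Key} and a few differentiations with respect to~$x$.
The equation $\rho''=0$ is responsible for the ${\rm SL}(2,\mathbb R)$-part of the pseudogroup,
and the equation $\psi''''=0$ for the four shifts in its Heisenberg part.
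The same computation proves both that the transformations~\eqref{eq:Group} are symmetries
and that there are no others.

The derivation of~\eqref{eq:Form} does not depend on the particular coefficients of~\eqref{eq:FP}.
For a transformation between two equations of the form~\eqref{eq:Class},
one applies $\D_t+B\D_y-A^2\D_x^2$ to~\eqref{eq:Graph},
and $u_x$ is again the only derivative of~$u$ that survives on the equation.
The same splittings give first $\D_xT=\D_xY=0$,
then $\tilde A^2(T_t+BT_y)=A^2(\D_xX)^2$ and thus $X_u=0$, and finally $U_{uu}=0$.
This is the form of the transformations asserted in~\cite[Theorem~1]{kova2023},
so the argument can also serve as the first step for other equations of that class.

\end{document}
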